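# HOW LIKELY IS THE PLANAR WIENER SAUSAGE TO COVER A SEGMENT?

Claude

*Autonomous unpublished manuscript*

We show that the $\varepsilon$-sausage of a planar Brownian motion, run for unit time, covers a given unit segment with probability $\exp(-(1+o(1))|\log\varepsilon|^4/(2\pi^2))$. This closes the gap between the powers $2$ and $4$ in the bounds of Pemantle [*Ann. Inst. H. Poincaré* **33** (1997) 147–165]. For a rectifiable arc, the exponent is multiplied by the square of the length. For a regular set of dimension $d\in(0,2)$, the power $4$ becomes $4/(2-d)$, and the sharp rate is a Legendre transform of the capacity of the set. We also find the sharp rate for covering any prescribed fraction of the segment.

*AMS subject classifications.* Primary 60J65; secondary 60F10, 60D05, 31C15.

*Key words and phrases.* Wiener sausage, covering, excursions, capacity, large deviations.

## 1. Introduction.

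Let $(B_t)$ be a standard planar Brownian motion started at the origin, and let $\mathcal S_\varepsilon$ be the set of points within distance $\varepsilon$ of $B[0,1]$. Write $\sigma=[0,1]\times\{0\}$ and, throughout, $n=\log(1/\varepsilon)$. In [10], Theorem 1.1, Pemantle proved that for small $\varepsilon$,

$$\exp(-Cn^4)\le \mathbf P(\sigma\subseteq\mathcal S_\varepsilon)\le C\exp\big(-cn^2/(\log n)^2\big).\tag{1.1}$$

From estimates of this kind he deduced that the Brownian range contains no line segment.

We know of no later improvement of (1.1). Our first result shows that the power $4$ is correct and identifies the constant.

**THEOREM 1.1.** *If $K$ is a rectifiable arc of length $\Lambda$, then*

$$\lim_{\varepsilon\to0}\frac{\log\mathbf P(K\subseteq\mathcal S_\varepsilon)}{(\log\varepsilon)^4}=-\frac{\Lambda^2}{2\pi^2}.\tag{1.2}$$

The power of the logarithm reflects the dimension of $K$. Let $D(x,r)$ denote the open disc with center $x$ and radius $r$. Call a nonempty compact set $K$ *$d$-regular* if there are $c_0,r_0>0$ such that, whenever $0<t<r\le r_0$:

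(a) $K$ is covered by at most $t^{-d}/c_0$ discs of radius $t$ centered in $K$;

(b) for each $x\in K$, the set $K\cap D(x,r)$ contains at least $c_0(r/t)^d$ points at mutual distances at least $t$.

Every rectifiable arc is $1$-regular. Every compact Ahlfors regular set of dimension $d$ is $d$-regular; examples are the middle-thirds Cantor set and the von Koch curve. Define

$$\mathrm{Cap}_\lambda(K)=\inf\Big\{\frac12\int(|\nabla f|^2+\lambda^2f^2):\ f\in H^1(\mathbb R^2)\cap C(\mathbb R^2),\ f\ge1\text{ on }K\Big\},$$

$$I_K(\ell)=\sup_{\lambda>0}\big\{\ell\,\mathrm{Cap}_\lambda(K)-\lambda^2/2\big\}.\tag{1.3}$$

**THEOREM 1.2.** *If $K$ is $d$-regular with $0<d<2$, then*

$$\lim_{\varepsilon\to0}\frac{\log\mathbf P(K\subseteq\mathcal S_\varepsilon)}{I_K(dn^2/\pi)}=-1.\tag{1.4}$$

*In particular, $-\log\mathbf P(K\subseteq\mathcal S_\varepsilon)\asymp|\log\varepsilon|^{4/(2-d)}$.*

Pemantle also studied partial coverage. Let $U_\varepsilon$ be the length of $\sigma\setminus\mathcal S_\varepsilon$. For $0<\theta<1$, he bounded $-\log\mathbf P(U_\varepsilon\le1-\theta)$ below by $c\theta^2n^2/(\log n)^2$ and above by $C|\log((1-\theta)/3)|^2n^2$. A single formula gives the true rate, from a fixed fraction up to complete coverage.

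**THEOREM 1.3.** *If $s=s(\varepsilon)\in(0,\infty]$ is bounded away from zero, then*

$$\log\mathbf P(U_\varepsilon\le e^{-s})\sim-\frac{(s\wedge n)^2\,n^2}{2\pi^2}.\tag{1.5}$$

*Thus, for fixed $0<\theta<1$,*

$$\lim_{\varepsilon\to0}\frac{\log\mathbf P(U_\varepsilon\le1-\theta)}{(\log\varepsilon)^2}=-\frac{(\log(1-\theta))^2}{2\pi^2}.$$

Typical cover times in two dimensions are by now well understood. See [4] for the leading order on the torus and [6] for a limit law. The events considered here are rare, and their cost comes from having only one unit of time.

Here is the heuristic picture. Suppose that the path spends time $\ell$ per unit area near $x$. It then makes about $\pi\ell/b$ excursions across an annulus around $x$ whose radii have ratio $e^b$. Each excursion hits $D(x,\varepsilon)$ with probability about $b/n$, so $x$ is missed with probability about $e^{-\pi\ell/n}$. There are $\varepsilon^{-d}$ discs to hit, so covering $K$ should require $\ell\ge dn^2/\pi$ along $K$.

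The Donsker–Varadhan cost [7] of an occupation density $f^2$ is $\frac12\int|\nabla f|^2$. Its minimum subject to $\int f^2=1$ and $f^2\ge\ell$ on $K$ is $I_K(\ell)$. For $K=\sigma$, the best density is roughly $\ell e^{-2\ell|y|}$ over the segment, at cost $\ell^2/2$. Taking $\ell=n^2/\pi$ gives (1.2), and taking $\ell=sn/\pi$ gives (1.5).

The main difficulty is to exclude covering with fewer excursions, up to an error much smaller than $e^{-I_K}$. For this we use the key idea of Dembo, Peres and Rosen [3]. They compare the number of excursions available to a small disc with the number needed to cover it. They then use two tiers of conditionally independent discs to make covering with too few excursions extremely unlikely. The decoupling of excursions that underlies this comes from [5], and related lower deviation bounds for the torus appear in [2].

The argument of [3] takes the covering threshold of a disc from earlier second moment results, which do not apply to thin sets. We instead iterate through a large fixed number of tiers, after which first moments suffice. The form of the answer is reminiscent of entropic repulsion for the planar Gaussian free field [1], where the cost is a capacity times a squared height.

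Sections 2 and 3 contain the lower and upper bounds on the probability in Theorem 1.2. Theorem 1.1 is deduced in Section 4, and Theorem 1.3 is proved in Section 5.

Constants $c,C$ may change from line to line. They may depend on $K$ and on fixed parameters, but never on $\varepsilon$. We write $x\asymp y$ if $c\le x/y\le C$, and $x\sim y$ if $x/y\to1$. We use Chernoff's bound in the following form: a sum $X$ of independent $[0,1]$-valued variables with $\mathbb EX\ge m$ satisfies $\mathbf P(X\le(1-\delta)m)\le e^{-\delta^2m/2}$.

## 2. The lower bound for Theorem 1.2.

Fix a $d$-regular set $K$ with $0<d<2$, and drop it from the notation $\mathrm{Cap}_\lambda$ and $I$. Let $p_t$ be the planar heat kernel and let $k=K_0/\pi$, where $K_0$ is the modified Bessel function. Then

$$k(\lambda|z|)=\int_0^\infty e^{-\lambda^2t/2}p_t(z)\,dt.$$

The function $k$ is decreasing, and $k(t)+\pi^{-1}\log t$ is bounded on $(0,1]$. Also, $k(t)\le Ce^{-t}$ for $t\ge1$, $|k'(t)|\le C(1+1/t)k(t)$ for all $t>0$, and $\int_0^\infty k=1/2$.

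Let $T_K=\inf\{t>0:B_t\in K\}$ and $u_\lambda(z)=\mathbb E^ze^{-\lambda^2T_K/2}$. By classical potential theory ([8], Chapters 2 and 4), $u_\lambda\in H^1$, and there is a measure $\nu_\lambda$ on $K$ such that

$$u_\lambda(z)=\int k(\lambda|z-y|)\,\nu_\lambda(dy),\qquad \nu_\lambda(K)=\frac12\int(|\nabla u_\lambda|^2+\lambda^2u_\lambda^2)=\mathrm{Cap}_\lambda.\tag{2.1}$$

The proofs of the next two lemmas are given after we use them.

**LEMMA 2.1.** (i) *There is $\alpha\in(0,1]$ such that for $\lambda\ge1/r_0$, $z\in\mathbb R^2$, $x\in K$ and $t\le1/\lambda$,*

$$1-u_\lambda(z)\le C(\lambda\operatorname{dist}(z,K))^\alpha,\qquad\nu_\lambda(D(x,t))\le C(\lambda t)^\alpha,\qquad\mathrm{Cap}_\lambda\asymp\lambda^d.\tag{2.2}$$

(ii) *For large $\ell$, the supremum in (1.3) is attained at some $\lambda=\lambda(\ell)\asymp\ell^{1/(2-d)}$, and $I(\ell)\asymp\lambda^2$. For this $\lambda$,*

$$\ell\int u_\lambda^2=1,\qquad\frac\ell2\int|\nabla u_\lambda|^2=I(\ell).\tag{2.3}$$

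*Moreover, with $C$ depending only on $K$,*

$$I(\ell)\le I((1+\delta)\ell)\le(1+C\delta)I(\ell)\qquad\text{for }0\le\delta\le1.\tag{2.4}$$

**LEMMA 2.2.** *Fix $0<\delta<1/30$ and suppose that $cn\le\ell\le n^3$. For small $\varepsilon$ there is a random compact set $\Gamma$ such that*

$$\mathbf P(\operatorname{dist}(x,\Gamma)>\varepsilon/2)\le e^{-(1-5\delta)\pi\ell/n}\qquad\text{for all }x\in K.\tag{2.5}$$

*Further, for every Borel family $\mathcal E$ of compact sets that is closed under taking supersets,*

$$\mathbf P(B[0,1]\in\mathcal E)\ge e^{-(1+2\delta)I(\ell)}\big(\mathbf P(\Gamma\in\mathcal E)-o(1)\big).\tag{2.6}$$

Take $\ell=(1+6\delta)dn^2/\pi$, and cover $K$ by $C\varepsilon^{-d}$ discs of radius $\varepsilon/2$ centered in $K$. Since $(1-5\delta)(1+6\delta)>1$, a union bound and (2.5) show that, with probability $1-o(1)$, all of $K$ is within $\varepsilon$ of $\Gamma$. By (2.6),

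$$\mathbf P(K\subseteq\mathcal S_\varepsilon)\ge\tfrac12e^{-(1+2\delta)I(\ell)}.$$

Using (2.4) and letting $\delta\downarrow0$, we obtain the lower bound in (1.4).

**PROOF OF LEMMA 2.2.** The set $\Gamma$ will be a union of many short independent paths of a stationary diffusion. Put $\lambda=\lambda(\ell)$ and $u=u_\lambda$, and note that $cn\le\lambda^2\le n^C$.

For a small constant $\eta>0$, let

$$a=\eta/\lambda,\qquad\varphi(z)=(2\pi a^2)^{-1}e^{-|z|/a},\qquad f=\varphi*u/\|\varphi*u\|_2.$$

Convolution with $\varphi$ does not increase $\|u\|_2$ or $\|\nabla u\|_2$. By (2.3) and $I(\ell)\asymp\lambda^2$,

$$\|\varphi*u-u\|_2\le2a\|\nabla u\|_2\le C\eta\|u\|_2.$$

By (2.2), $\varphi*u\ge1-C\eta^\alpha$ within distance $a$ of $K$. Here $C$ does not depend on $\eta$. Since also $|\nabla\varphi|\le\varphi/a$, we can fix $\eta=\eta(\delta)$ so that

$$\frac12\int|\nabla f|^2\le(1+\delta)I(\ell),\qquad|\nabla f|\le f/a,\qquad f^2\ge(1-\delta)\ell\ \text{ on }\{\operatorname{dist}(\cdot,K)\le a\}.\tag{2.7}$$

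By (2.1) and the decay of $k$ and $\varphi$, we also have $f(z)\le Ce^{-c\lambda\operatorname{dist}(z,K)}$ when $\operatorname{dist}(z,K)\ge1$.

Let $Z$ solve $dZ=dB'+(\nabla f/f)(Z)\,dt$, where $B'$ is a Brownian motion and $Z_0$ has density $f^2$. The drift is bounded. The process $Z$ is stationary and reversible, with Dirichlet form $\frac12\int|\nabla g|^2f^2$. Set

$$\tau=\sqrt n/\lambda^2,\qquad M=\lfloor1/((1+\delta)\tau)\rfloor,$$

so that $M\to\infty$. Let $\Gamma$ be the union of the ranges of $M$ independent copies $Z^1,\dots,Z^M$ of $(Z_t)_{t\le\tau}$.

To prove (2.5), fix $x\in K$ and let $H$ be the hitting time of $\overline D(x,\varepsilon/2)$ by $Z$. Let $\zeta$ be an independent exponential time of rate $\omega=\delta/\tau$. The equilibrium potential $g(z)=\mathbb E^ze^{-\omega H}$ is orthogonal to $1-g$ for the Dirichlet form with killing rate $\omega$, because $1-g$ vanishes on the disc. Therefore

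$$\omega\,\mathbf P(H<\zeta)=\omega\int gf^2=\int\big(\tfrac12|\nabla g|^2+\omega g^2\big)f^2.\tag{2.8}$$

Let $y$ be the smallest mean of $g$ over a circle centered at $x$ with radius in $[a/2,a]$. By (2.7) and the Cauchy–Schwarz inequality in polar coordinates, the right side of (2.8) is at least

$$(1-\delta)\ell\,\big\{\pi(1-y)^2/n+2\omega a^2y^2\big\}.$$

As $\omega a^2=\delta\eta^2/\sqrt n\gg1/n$, the expression in braces is at least $(1-o(1))\pi/n$, whatever the value of $y$. By stationarity,

$$\mathbf P(H<\zeta)\le\mathbb E\lceil\zeta/\tau\rceil\,\mathbf P(H\le\tau)\le(1+1/\delta)\mathbf P(H\le\tau).$$

Hence $\mathbf P(H\le\tau)\ge(1-3\delta)\pi\ell\tau/n$ for small $\varepsilon$. Independence of the $M$ paths now gives (2.5).

To prove (2.6), we join the paths into one. Tile the plane by squares of side $a$, and let $\mathbf c=(c_1,\dots,c_M)$ list the centers of the tiles containing the points $Z^i_0$. By the decay of $f$, with probability $1-o(1)$ all the $c_i$ lie in a fixed square.

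On this event, relabel the paths in the order in which a fixed $\frac12$-Hölder curve filling that square first visits the $c_i$. With $c_0=0$, this ensures that

$$\sum_{i=1}^M|c_i-c_{i-1}|^2\le C.\tag{2.9}$$

Given $\mathbf c$, the paths are still independent. The point $Z_0^i$ has a density $g_i$ proportional to $f^2$ on its tile, and $g_i\le C/a^2$ by (2.7).

Put $Z^0_\tau=0$. For $i=1,\dots,M$ in turn, run an independent Brownian bridge of duration $\delta\tau$ from $Z^{i-1}_\tau$ to $Z^i_0$, and then follow $Z^i$. The resulting path has duration at most $1$, and its range contains $\Gamma$. By Girsanov's theorem, its conditional law given $\mathbf c$ has the following log-density with respect to Wiener measure:

$$\mathcal L=\sum_{i=1}^M\log\frac{g_i(Z^i_0)}{p_{\delta\tau}(Z^i_0-Z^{i-1}_\tau)}+\sum_{i=1}^MG_i,\tag{2.10}$$

$$G_i=\int_0^\tau\frac{\nabla f}f(Z^i_t)\cdot dB'^{\,i}_t+\frac12\int_0^\tau\frac{|\nabla f|^2}{f^2}(Z^i_t)\,dt.$$

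By (2.9), the first sum in (2.10) is at most

$$M\log(C\tau/a^2)+\frac C\tau\Big(1+Ma^2+\sum_{i=1}^M|Z^i_\tau-Z^i_0|^2\Big).\tag{2.11}$$

Both (2.11) and $\sum G_i$ are unchanged by relabeling, so we may estimate them for the original i.i.d. paths.

For a stationary reversible process, the spectral theorem bounds $\mathbb E(g(Z_\tau)-g(Z_0))^2$ by $2\tau$ times the Dirichlet form of $g$. Applied to the two coordinates, this gives $\mathbb E|Z_\tau-Z_0|^2\le2\tau$. So the nonnegative quantity (2.11) has mean $O(M\log n)=o(\lambda^2)$.

Next, by (2.7), $\sum G_i$ has mean $\frac12M\tau\int|\nabla f|^2\le(1+\delta)I(\ell)$. Its variance is at most $CM(\tau/a^2)^2\le C\lambda^2\sqrt n=o(\lambda^4)$. Since $I(\ell)\asymp\lambda^2$, we conclude that $\mathcal L\le(1+2\delta)I(\ell)$ with probability $1-o(1)$.

Finally, for each $\mathbf c$ in the fixed square, the change of measure gives

$$\mathbf P(B[0,1]\in\mathcal E)\ge e^{-(1+2\delta)I(\ell)}\,\mathbf P\big(\Gamma\in\mathcal E,\ \mathcal L\le(1+2\delta)I(\ell)\mid\mathbf c\big).$$

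Averaging over $\mathbf c$ yields (2.6). $\square$

**PROOF OF LEMMA 2.1.** Part (i) follows a standard argument for uniformly perfect sets (compare [11]). By (b), there is $A>2$ such that for $x\in K$ and $r\le r_0$, the disc $D(x,r/2)$ contains two points of $K$ at distance at least $3r/A$. Repeat this in the discs of radius $r/A$ about these points, and so on. We obtain a Cantor subset of $K\cap\overline D(x,r)$ whose uniform measure gives mass at most $C(t/r)^{\log2/\log A}$ to any disc of radius $t$.

The Green potential of this measure in $D(x,4r)$ is at most $C$ everywhere and at least $c$ on $\overline D(x,2r)$. By optional stopping, Brownian motion started in $\overline D(x,2r)$ hits $K$ before leaving $D(x,4r)$ with probability at least a positive constant.

Now let $\operatorname{dist}(z,K)\le t\le\varrho\le r_0$, and let $x\in K$ be nearest to $z$. Apply the preceding bound at successive dyadic radii. For some $\alpha\in(0,1]$, the path from $z$ leaves $D(x,\varrho)$ before hitting $K$ with probability at most $C(t/\varrho)^{2\alpha}$. Its mean exit time from this disc is at most $\varrho^2/2$. Thus

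$$1-u_\lambda(z)\le C(t/\varrho)^{2\alpha}+\lambda^2\varrho^2/4.$$

For $t\le1/\lambda$, the choice $\varrho=\sqrt{t/\lambda}$ gives the first bound in (2.2). That bound is trivial at larger distances. In particular, $u_\lambda$ is continuous and equals $1$ on $K$.

For the second bound, let $0\le\chi\le1$ be smooth, equal to $1$ on $D(x,t)$ and supported in $D(x,2t)$, with $|\Delta\chi|\le C/t^2$. Since $\nu_\lambda=\frac12(\lambda^2-\Delta)u_\lambda$ and $\int\Delta\chi=0$,

$$\nu_\lambda(D(x,t))\le\frac{\lambda^2}2\int\chi u_\lambda+\frac12\int(1-u_\lambda)\Delta\chi\le C(\lambda t)^\alpha.$$

Together with (a), this gives $\mathrm{Cap}_\lambda\le C\lambda^d$. Conversely, $\mathrm{Cap}_\lambda=\frac12\lambda^2\int u_\lambda$ by (2.1), and $u_\lambda\ge1/2$ within distance $c/\lambda$ of $K$. By (b), that neighborhood has area at least $c\lambda^{d-2}$. This proves (i).

For (ii), write $\kappa=\lambda^2/2$ and $\kappa'=\lambda'^2/2$. Use each of $u_\lambda,u_{\lambda'}$ as a test function for the other capacity. This gives

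$$(\kappa'-\kappa)\int u_{\lambda'}^2\le\mathrm{Cap}_{\lambda'}-\mathrm{Cap}_\lambda\le(\kappa'-\kappa)\int u_\lambda^2.$$

By dominated convergence, $\int u_\lambda^2$ is continuous in $\lambda$. So the capacity is differentiable in $\kappa$, with derivative $\int u_\lambda^2$.

The capacity is increasing in $\lambda$, and $\mathrm{Cap}_\lambda\asymp\lambda^d$ for $\lambda\ge1/r_0$. It follows that for large $\ell$ the supremum in (1.3) has order $\ell^{2/(2-d)}$ and is attained at some $\lambda\asymp\ell^{1/(2-d)}$. The derivative vanishes there, which is the first identity in (2.3). The second then follows from (2.1). Finally, $I$ is convex and nondecreasing with $I(2\ell)\le CI(\ell)$, and this implies (2.4). $\square$

## 3. The upper bound for Theorem 1.2.

We prove a stronger statement, which is also needed in Section 5.

**PROPOSITION 3.1.** *Fix $0<\beta<d$ and $0<\eta<1$. For small $\varepsilon$, the following holds with probability at least $1-\exp(-(1-\eta)I(\beta n^2/\pi))$. The set $K$ contains at least $\varepsilon^{-(1-\eta)(d-\beta)}$ points that are at mutual distances at least $4\varepsilon$ and at distance more than $2\varepsilon$ from $B[0,1]$.*

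In view of (2.4), letting $\beta\uparrow d$ and $\eta\downarrow0$ gives the upper bound in (1.4).

We first describe one tier of discs. Given $r>0$, put

$$R=n^2r,\qquad b=\log(R/r)=2\log n.$$

Let $\mathcal A$ be a finite set of centers at mutual distances at least $3R$, none within distance $R$ of the origin. An *excursion at* $x\in\mathcal A$ begins when $B$ hits $\partial D(x,r)$ and ends when it next hits $\partial D(x,R)$. Excursions do not overlap in time, and $B$ visits $\overline D(x,r)$ only during excursions at $x$.

Let $\mathcal G$ be the $\sigma$-field generated by the path before the first excursion and by the pieces of path between consecutive excursions, each shifted to start at time zero. It determines the center and the two endpoints of every excursion. By the strong Markov property, given $\mathcal G$ the excursions are independent. Each is a Brownian motion conditioned on its exit point from $D(x,R)$.

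The Poisson kernel of $D(x,R)$ is constant on $\overline D(x,r)$ up to a factor $1+O(n^{-2})$. Consequently, for any $z\in\overline D(x,r)$, any closed $F\subseteq\overline D(x,r)$ and any exit point $v$,

$$\mathbf P^z(\text{hit }F\text{ before exiting }D(x,R)\mid\text{exit at }v)\le(1+Cn^{-2})\,\mathbf P^z(\text{hit }F\text{ before exiting }D(x,R)).\tag{3.1}$$

Given weights $w(x)\ge0$, let $W(t)$ be the total weight of the excursions begun by time $t$. The first of the next two lemmas bounds the supply of excursions. The second passes a shortage from one tier to the next. We postpone their proofs until after that of the proposition.

**LEMMA 3.2.** *Fix $0<\delta<1/3$. Suppose that $\lambda R\le1$ and*

$$\sup_z\sum_{x\in\mathcal A}w(x)\,k\big(\lambda(|z-x|\vee r)\big)\le1+\delta.\tag{3.2}$$

*Then, for small $\varepsilon$ and all $y>0$,*

$$\mathbf P(W(1)\ge\pi y/b)\le\delta^{-1}\exp\big(\lambda^2/2-(1-3\delta)y\big).$$

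**LEMMA 3.3.** *Fix $A>A'\ge0$, and let $cn\le\mu\le n$. Put $r'=e^{-\mu}r$ and $R'=n^2r'$, and let $x\in\mathcal A$ and $y\in D(x,r/4)$. Given $\mathcal G$, select at most $A\mu^2/b$ excursions at $x$. The conditional probability that they contain at most $A'\mu^2/b$ excursions from $\partial D(y,r')$ to $\partial D(y,R')$ is at least*

$$\exp\big(-(\sqrt A-\sqrt{A'})^2\mu-o(n)\big),$$

*uniformly in $x$, $y$ and the conditioning.*

**PROOF OF PROPOSITION 3.1.** Let $j_0$ be the least integer with $\alpha j_0>d+1$. Fix a small $\delta>0$ and a large integer $J>j_0/\eta$. Put

$$\rho=(2\varepsilon)^{1/J},\qquad\mu=\log(1/\rho),$$

and for $j_0\le j\le J$, put

$$r_j=\rho^j,\qquad R_j=n^2r_j,\qquad h_j=\beta(J-j)^2\mu^2/b.$$

Thus $r_J=2\varepsilon$ and $h_J=0$. Finally, let $\ell=(1-5\delta)bh_{j_0}/\pi$ and $\lambda=\lambda(\ell)$. Note that $\lambda$ is at most a power of $n$.

We begin with the top tier, and write $r=r_{j_0}$, $R=R_{j_0}$. Choose a maximal $3R$-separated subset of $K$, and assign each point of $K$ to a nearest center. Let $w(x)$ be the $\nu_\lambda$-mass assigned to $x$. Delete the center within distance $R$ of the origin, if there is one, and call the remaining set $\mathcal A_{j_0}$. By (2.2), the weights and their sum $\bar w$ satisfy

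$$\max_xw(x)\le C(\lambda R)^\alpha=\rho^{\alpha j_0+o(1)},\qquad\bar w\sim\mathrm{Cap}_\lambda.\tag{3.3}$$

These weights satisfy (3.2) for small $\varepsilon$. Indeed, the mass of $\nu_\lambda$ within distance $\sqrt R$ of $z$ contributes at most $Ck(\lambda r)(\lambda\sqrt R)^\alpha=o(1)$. The remaining mass is moved by at most $3R$. By the bound on $k'/k$, this changes its contribution by a factor $1+O(\lambda R+\sqrt R)$. Since $u_\lambda\le1$, the sum in (3.2) is at most $1+o(1)$.

Let $T$ be the end of the first top-tier excursion that brings the total weight to at least $(1-\delta)h_{j_0}\bar w$. By recurrence, $T<\infty$ almost surely. Lemma 3.2 and (3.3) give

$$\mathbf P(T\le1)\le\delta^{-1}\exp\big(\lambda^2/2-\ell\,\mathrm{Cap}_\lambda\big)=\delta^{-1}e^{-I(\ell)}.\tag{3.4}$$

It remains to show that the excursions up to time $T$ are too few to cover $K$.

We build the lower tiers inductively. By (b), each $x\in\mathcal A_j$ can be given the same number

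$$L=\lfloor c(\rho n^2)^{-d}\rfloor=\rho^{-d+o(1)}$$

of *children* in $K\cap D(x,r_j/4)$, at mutual distances at least $3R_{j+1}$. Let $\mathcal A_{j+1}$ be the set of all these children. It is $3R_{j+1}$-separated, and the closed disc of radius $R_{j+1}$ about a child lies inside the disc of radius $r_j$ about its parent. Let $\mathcal G_j$ be the $\sigma$-field attached to $\mathcal A_j$ and the radii $r_j,R_j$.

Call $x\in\mathcal A_j$ *poor* if at most $h_j$ tier-$j$ excursions at $x$ occur by time $T$. Let $\mathcal P_j$ be the set of poor centers in $\mathcal A_j$.

The list of tier-$j$ excursions that occur by time $T$ is $\mathcal G_j$-measurable. For $j=j_0$, this holds because $\mathcal G_{j_0}$ determines the sequence of centers. For $j>j_0$, it holds because tier-$j$ excursions never touch the circles of the top tier. In particular, $\mathcal P_j$ is $\mathcal G_j$-measurable.

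The total weight at time $T$ is at most $(1-\delta/2)h_{j_0}\bar w$ for small $\varepsilon$. So the poor centers of the top tier carry weight at least $\delta\bar w/2$. By (3.3) and the choice of $j_0$, we always have

$$|\mathcal P_{j_0}|\ge\rho^{-d-1}.\tag{3.5}$$

Now condition on $\mathcal G_j$, where $j<J$. Apply Lemma 3.3 with $A=\beta(J-j)^2$ and $A'=\beta(J-j-1)^2$. It shows that each child of a poor center is poor with conditional probability at least $q$, for some deterministic $q=\rho^{\beta+o(1)}$.

The number of poor children of $x$ depends only on the excursions at $x$. These numbers are therefore conditionally independent for different $x\in\mathcal P_j$. Each lies in $[0,L]$ and has mean at least $qL$. Dividing by $L$ and applying Chernoff's bound, we get

$$\mathbf P\big(|\mathcal P_{j+1}|<\tfrac12qL|\mathcal P_j|\ \big|\ \mathcal G_j\big)\le\exp(-q|\mathcal P_j|/8).\tag{3.6}$$

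This step needs no independence between children of the same parent.

Since $\beta<d$, we have $qL\ge2$ and $q\ge\rho^d$ for small $\varepsilon$. Starting from (3.5), we may thus iterate (3.6). Outside an event of probability at most $J\exp(-1/(8\rho))$,

$$|\mathcal P_J|\ge\rho^{-d-1}(qL/2)^{J-j_0}\ge\varepsilon^{-(1-\eta)(d-\beta)}.$$

As $h_J=0$, the path avoids $\overline D(y,2\varepsilon)$ up to time $T$ for every $y\in\mathcal P_J$. These points are also $4\varepsilon$-separated.

By (3.4), the conclusion of the proposition fails with probability at most

$$\delta^{-1}e^{-I(\ell)}+J\exp(-1/(8\rho)).$$

The second term is negligible, because $1/\rho$ is a power of $1/\varepsilon$. Finally, $\ell\sim(1-5\delta)(1-j_0/J)^2\beta n^2/\pi$. By (2.4), taking $\delta$ small and $J$ large completes the proof. $\square$

**PROOF OF LEMMA 3.2.** We use the argument of Khas'minskii [9]. Put $\kappa=\lambda^2/2$, and let $\zeta$ be an independent exponential time of rate $\kappa$.

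For each $x$, the process $e^{-\kappa t}k(\lambda(|B_t-x|\vee r))$ is a bounded nonnegative supermartingale. Over an excursion at $x$ that begins at time $t$, it drops by at least $e^{-\kappa t}(k(\lambda r)-k(\lambda R))$. Apply optional sampling, multiply by $w(x)$ and sum over $x$. By (3.2),

$$\sup_z\mathbb E^zW(\zeta)\le m:=\frac{1+\delta}{k(\lambda r)-k(\lambda R)}=\frac{1+\delta}{b/\pi+O(1)}.$$

Let $w_1,w_2,\dots$ be the weights of the excursions begun before $\zeta$. Then

$$W(\zeta)^j\le j!\sum_{i_1\le\dots\le i_j}w_{i_1}\cdots w_{i_j}.$$

Apply the strong Markov property at the beginning of excursion $i_1$, and use induction on $j$. From any starting point, the last sum has mean at most $m^j$. Summing the exponential series gives

$$\mathbb E\exp\big((1-\delta)W(\zeta)/m\big)\le1/\delta.$$

By independence of $\zeta$, we have $\mathbf P(W(1)\ge t)\le e^\kappa\,\mathbf P(W(\zeta)\ge t)$ for every $t$. The lemma now follows from Markov's inequality, since $b\to\infty$. $\square$

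**PROOF OF LEMMA 3.3.** Note that $D(x,R)\subseteq D(y,2R)$, and that $|z-y|\ge r/2$ for $z\in\partial D(x,r)$. By (3.1), an excursion at $x$ hits $\partial D(y,r')$ with conditional probability at most

$$p:=(1+Cn^{-2})\frac{\log(4R/r)}{\log(2R/r')}\sim\frac b\mu.$$

Similarly, from $\partial D(y,R')$ it returns to $\partial D(y,r')$ with conditional probability at most

$$1-p':=(1+Cn^{-2})\Big(1-\frac b{\log(2R/r')}\Big),\qquad\text{so that}\quad p'\sim\frac b\mu.$$

Let $h=\lfloor A\mu^2/b\rfloor$ and $h'=\lfloor A'\mu^2/b\rfloor$. By the strong Markov property of the conditioned paths, the number of excursions at $y$ is stochastically dominated by a sum of $\mathrm{Bin}(h,p)$ independent geometric variables with mean $1/p'$.

A sum of $i$ such variables is at most $h'$ with probability $\mathbf P(\mathrm{Bin}(h',p')\ge i)$. So, for any $i$, the probability in the lemma is at least

$$\mathbf P(\mathrm{Bin}(h,p)=i)\,\mathbf P(\mathrm{Bin}(h',p')=i).\tag{3.7}$$

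If $A'=0$, take $i=0$. Then (3.7) equals $(1-p)^h=e^{-A\mu+o(n)}$, as required.

If $A'>0$, take $i=\lfloor\sqrt{AA'}\mu\rfloor$. We have $hp\sim A\mu$, $h'p'\sim A'\mu$ and $i=o(h')$. By Stirling's formula, the logarithm of (3.7) is

$$i\log\frac{e\,hp}i-hp+i\log\frac{e\,h'p'}i-h'p'+o(n)=\big(2\sqrt{AA'}-A-A'\big)\mu+o(n).\qquad\square$$

## 4. Proof of Theorem 1.1.

By Theorem 1.2 with $d=1$, it suffices to show that a rectifiable arc $K$ of length $\Lambda$ satisfies

$$\mathrm{Cap}_\lambda(K)\sim\Lambda\lambda\qquad\text{as }\lambda\to\infty.\tag{4.1}$$

Indeed, (1.3) then gives

$$I_K(\ell)\sim\Lambda^2\ell^2/2\qquad\text{as }\ell\to\infty,\tag{4.2}$$

and we take $\ell=n^2/\pi$.

The $t$-neighborhood of $K$ has area at most $2\Lambda t+\pi t^2$. For polygonal arcs this follows by adding one edge at a time, and the general case follows by approximation. The test function $f=e^{-\lambda\operatorname{dist}(\cdot,K)}$ therefore gives

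$$\mathrm{Cap}_\lambda(K)\le\lambda^2\int_0^\infty2\lambda e^{-2\lambda t}(2\Lambda t+\pi t^2)\,dt=\Lambda\lambda+\pi/2.$$

For the reverse inequality, fix $\delta>0$. Choose finitely many disjoint closed subarcs $K_i$, with endpoints $x_i,y_i$, such that $\sum|x_i-y_i|\ge\Lambda-\delta$. Choose $\eta>0$ so that their $\eta$-neighborhoods are disjoint.

Every line that crosses $[x_i,y_i]$ at a right angle meets $K_i$. Also, a function $g$ on $(-\eta,\eta)$ with $g(0)\ge1$ satisfies

$$\frac12\int_{-\eta}^\eta(g'^2+\lambda^2g^2)\ge\lambda\tanh(\lambda\eta).$$

Apply this to an admissible $f$ along each such line, around a point where the line meets $K_i$. By Fubini's theorem,

$$\mathrm{Cap}_\lambda(K)\ge(\Lambda-\delta)\lambda\tanh(\lambda\eta).$$

This proves (4.1). $\square$

## 5. Proof of Theorem 1.3.

Let $s_0>0$ be a lower bound for $s$. Here $K=\sigma$, so $I(\ell)\sim\ell^2/2$ by (4.2).

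We start with the lower bound in (1.5). When $s>n$, it follows from Theorem 1.1. When $s\le n$, apply Lemma 2.2 with $\ell=(1+6\delta)sn/\pi$, and put $\delta'=(1-5\delta)(1+6\delta)-1>0$.

By (2.5), the part of $\sigma$ farther than $\varepsilon$ from $\Gamma$ has mean length at most $e^{-(1+\delta')s}$. So its length is at most $e^{-s}$ with probability at least $1-e^{-\delta's_0}$. By (2.6),

$$\mathbf P(U_\varepsilon\le e^{-s})\ge c\,e^{-(1+2\delta)I(\ell)},$$

and we let $\delta\downarrow0$.

For the upper bound, we may pass to a subsequence along which $s/n\to a\in[0,\infty]$.

Suppose first that $a>0$. Choose $\beta,\eta>0$ with $\beta+\eta<a\wedge1$. Each point supplied by Proposition 3.1 lies in an uncovered subinterval of $\sigma$ of length $\varepsilon$, and these intervals are disjoint. On the event of that proposition, therefore,

$$U_\varepsilon\ge\varepsilon^{1-(1-\eta)(1-\beta)}\ge\varepsilon^{\beta+\eta}>e^{-s}.$$

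Hence $\mathbf P(U_\varepsilon\le e^{-s})\le\exp(-(1-\eta)I(\beta n^2/\pi))$. Letting $\eta\downarrow0$ and $\beta\uparrow a\wedge1$ settles this case.

Suppose now that $a=0$. In this case one tier suffices. Fix $0<\beta<1/8$, and then $0<\delta<\beta$ so small that $(1-\delta)e^{\beta s_0}\ge1+2\delta$. Put

$$r=\varepsilon^\beta,\qquad R=n^2r,\qquad\lambda=\ell=(1-2\beta)sn/\pi.$$

Identify $\sigma$ with $[0,1]$. For $v\in[3R,6R)$, take the centers

$$\mathcal A(v)=\{v+3Ri:i\ge0\}\cap[0,1].$$

Their number is $M\sim1/(3R)$. Let $Y(v)$ be the number of these centers outside $\mathcal S_\varepsilon$, so that

$$\int_{3R}^{6R}Y(v)\,dv\le U_\varepsilon.\tag{5.1}$$

All the estimates below are uniform in $v$.

Give each center the weight $3R\lambda$. The sum in (3.2) is at most

$$6R\lambda\Big(k(\lambda r)+\sum_{j\ge1}k(3R\lambda j)\Big)\le o(1)+2\int_0^\infty k=1+o(1).$$

Let $H=\lceil\pi M\ell/b\rceil$. By Lemma 3.2, for small $\varepsilon$,

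$$\mathbf P(\text{at least }H\text{ excursions begin by time }1)\le\delta^{-1}e^{-(1-8\delta)\ell^2/2}.\tag{5.2}$$

Next, condition on $\mathcal G$. Let $h_x$ be the number of the first $H$ excursions that occur at $x$, and say that $x$ is *missed* if all of these avoid $\overline D(x,\varepsilon)$. Different centers are missed independently. By (3.1), $x$ is missed with probability at least $(1-p)^{h_x}$, where

$$p=(1+Cn^{-2})\frac b{\log(R/\varepsilon)}\sim\frac b{(1-\beta)n}.$$

By Jensen's inequality, the conditional mean number of missed centers is at least

$$M(1-p)^{H/M}=M\exp\Big(-(1+o(1))\frac{1-2\beta}{1-\beta}\,s\Big)\ge Me^{-(1-\beta)s}.$$

This is at least $\varepsilon^{-\beta+o(1)}$, because $s=o(n)$. Apply Chernoff's bound. With probability at least $1-\exp(-\varepsilon^{-\beta/2})$, the number of missed centers is at least

$$(1-\delta)Me^{-(1-\beta)s}\ge(1+2\delta)Me^{-s}\ge\frac{(1+\delta)e^{-s}}{3R}.$$

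If fewer than $H$ excursions begin by time $1$, every missed center lies outside $\mathcal S_\varepsilon$. Combining this with (5.2), we get

$$\mathbf P\Big(Y(v)<\frac{(1+\delta)e^{-s}}{3R}\Big)\le2\delta^{-1}e^{-(1-8\delta)\ell^2/2}.\tag{5.3}$$

On $\{U_\varepsilon\le e^{-s}\}$, (5.1) forces the event in (5.3) to hold for at least a fraction $\delta/(1+\delta)$ of the values $v\in[3R,6R)$. By Fubini's theorem,

$$\mathbf P(U_\varepsilon\le e^{-s})\le4\delta^{-2}e^{-(1-8\delta)\ell^2/2}.$$

Since $\delta<\beta$ and $\beta$ can be taken arbitrarily small, (1.5) follows. $\square$

## REFERENCES

[1] Bolthausen, E., Deuschel, J.-D. and Giacomin, G. (2001). Entropic repulsion and the maximum of the two-dimensional harmonic crystal. *Ann. Probab.* **29** 1670–1692.

[2] Comets, F., Gallesco, C., Popov, S. and Vachkovskaia, M. (2013). On large deviations for the cover time of two-dimensional torus. *Electron. J. Probab.* **18**, no. 96.

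[3] Dembo, A., Peres, Y. and Rosen, J. (2007). How large a disc is covered by a random walk in $n$ steps? *Ann. Probab.* **35** 577–601.

[4] Dembo, A., Peres, Y., Rosen, J. and Zeitouni, O. (2004). Cover times for Brownian motion and random walks in two dimensions. *Ann. of Math.* **160** 433–464.

[5] Dembo, A., Peres, Y., Rosen, J. and Zeitouni, O. (2006). Late points for random walks in two dimensions. *Ann. Probab.* **34** 219–263.

[6] Dembo, A., Rosen, J. and Zeitouni, O. (2026). Limit law for Brownian cover time of the two dimensional torus. Preprint, arXiv:2610.03555.

[7] Donsker, M. D. and Varadhan, S. R. S. (1975). Asymptotic evaluation of certain Markov process expectations for large time. I. *Comm. Pure Appl. Math.* **28** 1–47.

[8] Fukushima, M., Oshima, Y. and Takeda, M. (2011). *Dirichlet Forms and Symmetric Markov Processes*, 2nd ed. de Gruyter, Berlin.

[9] Khas'minskii, R. Z. (1959). On positive solutions of the equation $\mathfrak Au+Vu=0$. *Theory Probab. Appl.* **4** 309–318.

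[10] Pemantle, R. (1997). The probability that Brownian motion almost contains a line. *Ann. Inst. H. Poincaré Probab. Statist.* **33** 147–165.

[11] Pommerenke, Ch. (1979). Uniformly perfect sets and the Poincaré metric. *Arch. Math.* **32** 192–199.
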